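\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\er}{\mathsf e}
\newcommand{\n}{\mathbf n}
\allowdisplaybreaks[1]

\begin{document}

\title[The sharp gap constant for the $p$-Laplacian]{The asymptotically sharp fundamental gap inequality for the Dirichlet $p$-Laplacian and stability of the $L^p$-Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
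We prove an asymptotically sharp Andrews--Clutterbuck inequality for the Dirichlet $p$-Laplacian with $p>2$. Every convex domain of diameter $D$ satisfies
\[
\lambda_2-\lambda_1\ge(1-o(1))\,\frac{2A_p}{p}\,\lambda_1^{1-2/p}\,\frac{3\pi^2}{D^2},
\]
where $A_p$ is explicit and optimal, and $o(1)\to0$ as $\lambda_1D^p\to\infty$, uniformly in the dimension. This covers all thin convex domains and all convex domains of large dimension. The estimate follows from a stability inequality for the $L^p$-Poincar\'e inequality with the same optimal constant. We also solve the extremal problem of Chen and Hauer to leading order in the dimension: the minimum of $D^p(\lambda_2-\lambda_1)$ over convex domains in $\R^n$ is asymptotic to $3\pi^2\big(2n/\sqrt{p(p-2)}\big)^{p-2}$, and round cylinders are asymptotically optimal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{$L^p$-Poincar\'e inequality and Dirichlet $p$-Laplacian}
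Let $\mathcal C_n$ be the class of open bounded convex domains in $\R^n$, and let $\Omega\in\mathcal C_n$ have diameter $D$. The best constant in
\begin{equation}\label{poincare}
\int_\Omega|\nabla u|^pdx\ge\lambda_1(\Omega,p)\int_\Omega|u|^pdx,\qquad u\in W_0^{1,p}(\Omega),
\end{equation}
is the first eigenvalue of $-\Delta_pu=\lambda|u|^{p-2}u$ with Dirichlet conditions. We write $u_1$ for the positive eigenfunction with $\norm{u_1}_{L^p(\Omega)}=1$. The next eigenvalue $\lambda_2(\Omega,p)$ has a sign-changing eigenfunction. By its minimax characterization \cite{CFG}, it is at most the larger of the first eigenvalues of any two disjoint subdomains. We study the fundamental gap
\[
\Gamma(\Omega,p):=\lambda_2(\Omega,p)-\lambda_1(\Omega,p).
\]

\subsection{The fundamental gap}
For $p=2$, Andrews and Clutterbuck \cite{AC} proved the bound $\Gamma(\Omega,2)\ge3\pi^2/D^2$ conjectured by van den Berg \cite{vdB}. Their proof rests on a sharp two-point estimate for $\log u_1$. For $p\ne2$, the function $\log u_1$ is still concave \cite{Sak}, but the natural two-point estimate for its flux fails when $n\ge2$ \cite{Chen}.

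The first lower bounds for $p>2$ and $n\ge2$ are due to Yessirkegenov and Zhangirbayev \cite{YZ1}. Chen and Hauer \cite{CH} then proved
\begin{equation}\label{CHbound}
\Gamma(\Omega,p)\ge\frac{2}{5p(p-1)^2}\,\frac{\lambda_1(\Omega,p)^{1-2/p}}{D^2},\qquad p>2,
\end{equation}
and introduced the extremal problem
\[
\mathcal G_{p,n}:=\inf_{\Omega\in\mathcal C_n}D^p\,\Gamma(\Omega,p).
\]
For $n\ge2$ they showed that $\mathcal G_{p,n}=0$ if $p<2$. If $p>2$, the infimum is attained and is comparable to $n^{p-2}$. They also found its behavior as $p\downarrow2$ and as $p\to\infty$ in a fixed dimension. For a fixed $p>2$, these results give the order of the gap but not the constant that replaces $3\pi^2$.

\subsection{Stability}
A lower bound for the deficit in \eqref{poincare} by a distance to $\R u_1$ yields a lower bound for the gap. Estimates of this kind go back to Fleckinger-Pell\'e and Tak\'a\v c \cite{FT}. Explicit constants on convex domains were obtained in \cite{YZ1,CH}. Most recently, Yessirkegenov and Zhangirbayev \cite{YZ2} obtained explicit stability in the gradient norm, with the optimal exponent, for all $1<p<\infty$, and deduced gap estimates from it. The constants in these estimates are not optimal.

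\subsection{Main contributions}
From now on $p>2$. Put
\begin{equation}\label{Ap}
I(\Omega,p):=\int_\Omega|\nabla u_1|^{p-2}u_1^2\,dx,\qquad
A_p:=(p-1)^{\frac2p-1}\,\frac{(p-3)\sin(\pi/p)}{\sin(3\pi/p)},
\end{equation}
where $A_3$ is defined by continuity. We prove that
\begin{equation}\label{introgap}
\Gamma(\Omega,p)\ge(1-\varepsilon)\frac{2I(\Omega,p)}{p}\frac{3\pi^2}{D^2}
\ge(1-\varepsilon)\frac{2A_p}{p}\lambda_1(\Omega,p)^{1-2/p}\frac{3\pi^2}{D^2}
\end{equation}
as soon as $\lambda_1(\Omega,p)D^p$ exceeds a threshold depending only on $p$ and $\varepsilon$. Since $\lambda_1(\Omega,p)D^p\ge(n/p)^p$, this holds for \emph{every} convex domain of large dimension. Thin boxes show that the constants are optimal in each dimension $n\ge2$. At $p=2$ we have $I=A_2=1$, and the constant is that of Andrews and Clutterbuck. We derive \eqref{introgap} from a stability estimate with the same constant. We then prove
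\[
\lim_{n\to\infty}\frac{\mathcal G_{p,n}}{n^{p-2}}=3\pi^2\left(\frac4{p(p-2)}\right)^{\frac{p-2}2}.
\]

These results are asymptotic. The threshold comes from a compactness argument and is not explicit, and we do not know whether \eqref{introgap} holds with $\varepsilon=0$ on all convex domains.

\subsection{Strategy of the proof}
Let $d\mu=u_1^pdx$. As in \cite{CH}, the deficit dominates a form $\int a|\nabla g|^2d\mu$, where $a$ is proportional to $|\nabla\log u_1|^{p-2}$ and has mean one. If $a$ were constant, log-concavity of $\mu$ would give the constant $\pi^2/D^2$. So we must remove $a$ and gain a factor $3$. Since the dimension is unbounded, there need not be a finite-dimensional limit problem to which \cite{AC} applies.

Our main tool is a nonlinear resolvent that preserves convexity, by the three-point method of \cite{Kor,ALL}. We use it twice. Perturbing it by $\pm\beta(|\nabla\log u|)$ shows that $a$ is asymptotically independent of all slowly varying functions, so it averages out. Iterating it with a linear drift shows that the kernel of the \emph{linear} diffusion associated with $\mu$ has, asymptotically, the strong log-concavity that \cite{BL} gives for a Schr\"odinger kernel with convex potential.

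This property bounds the modulus of convexity of $-\log u_1$ from below by the contraction of the diffusion in Wasserstein distance. Conversely, a modulus of convexity gives contraction, by the two-point argument of \cite{AC}. Alternating the two estimates improves the modulus until it reaches the tangent function of \cite{AC}, up to errors that are small in $L^1$.

\subsection{Structure of the paper}
Section \ref{sec2} fixes notation and collects known results. Section \ref{sec3} states the theorems, and Section \ref{sec4} proves them.

\section{Preliminary results}\label{sec2}

For $\Omega\in\mathcal C_n$ we write $\lambda=\lambda_1(\Omega,p)$, $I=I(\Omega,p)$ and
\begin{gather*}
\kappa=\lambda^{1/p},\qquad w=-\log u_1,\qquad d\mu=e^{-pw}dx,\qquad X=|\nabla w|^{p-2}\nabla w,\\
r=\frac{|\nabla w|}{\kappa},\qquad \n=\frac{\nabla w}{|\nabla w|},\qquad A=\int r^{p-2}d\mu,\qquad a=\frac{r^{p-2}}A .
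\end{gather*}
Thus $\int r^pd\mu=1$, $A\le1$ and $I=A\kappa^{p-2}$. We place the barycenter of $\mu$ at the origin and write $\dv_\mu Y=\dv Y-p\nabla w\cdot Y$.

The function $w$ is convex \cite{Sak,CH} and of class $C^1$ \cite{Tol}. It tends to $+\infty$ at $\partial\Omega$, and it is smooth outside the null set $\{r=0\}$. The eigenvalue equation reads
\begin{equation}\label{eqw}
\dv X=\lambda(1+(p-1)r^p),\qquad\text{that is,}\qquad\dv_\mu X=\lambda(1-r^p).
\end{equation}
Since $D^2w\ge0$, on $\{r>0\}$ we have
\begin{equation}\label{hess}
\max\{\Delta w,\,(p-1)w_{\n\n}\}\le\kappa^2r^{2-p}(1+(p-1)r^p).
\end{equation}

Let $\V$ be the space of bounded $f\in W^{1,p}_{\rm loc}(\Omega)$ with $\nabla f\in L^p(\mu)$, and put $\norm f_a^2=\int(f^2+a|\nabla f|^2)d\mu$. Integrations by parts over $\Omega$ are justified by the cutoffs $(1-w_+/T)_+$, whose gradients tend to zero in $L^p(\mu)$ as $T\to\infty$. For instance,
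\begin{equation}\label{nk}
n=p\int x\cdot\nabla w\,d\mu\le p\kappa D .
\end{equation}

\begin{thm}[\cite{YZ1,CH}]\label{remainder}
Let $u=u_1f\in W_0^{1,p}(\Omega)$ and $g=|f|^{p/2-1}f$. Then
\[
\int_\Omega(|\nabla u|^p-\lambda|u|^p)dx\ge\max\left\{c_p\int|\nabla f|^pd\mu,\ \frac{2I}p\int a|\nabla g|^2d\mu\right\},
\]
where $c_p>0$ depends only on $p$.
\end{thm}

Both bounds follow from Picone's identity. They therefore also hold on a product $\Omega\times\Omega'$, with $u_1$, $\lambda$, $I$ and $a$ taken from $\Omega$ and with the measure $d\mu\,dx'$.

\begin{thm}\label{logconcave}
Let $m=e^{-V}dx$ be a log-concave probability measure on $\R^n$ with covariance matrix $\Sigma$.
\begin{itemize}
\item[(i)] \textup{\cite{FMW}} $\Var_m(V)\le n$.
\item[(ii)] \textup{\cite{LV}} $\Var_m(f)\le C(\operatorname{tr}\Sigma^2)^{1/2}\int|\nabla f|^2dm$, with $C$ universal.
\item[(iii)] \textup{\cite{Bob}} If $m$ is supported in a unit ball, then the $m$-perimeter of a set $E$ is at least $\frac12m(E)\log(1/m(E))$. In particular, $m$ satisfies an $L^1$-Poincar\'e inequality with a universal constant.
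\end{itemize}
\end{thm}

Next, let $O$ be a smooth, bounded, strictly convex domain. Let $\nu=e^{-U}dx$ be a probability measure on $O$, with $U$ smooth and convex on $\overline O$. Denote by $S_t$ the Neumann semigroup of $\LL=\Delta-\nabla U\cdot\nabla$, and by $S_t(x,\cdot)$ its transition probabilities. We use the standard estimates \cite{BGL,Wang}
\begin{gather}
|\nabla S_tf|\le S_t|\nabla f|,\qquad\norm{\nabla S_tf}_\infty\le t^{-1/2}\norm f_\infty,\label{semi1}\\
\norm{f-S_tf}_{L^1(\nu)}\le2\sqrt t\norm{\nabla f}_{L^1(\nu)},\label{semi2}\\
\int\big(|D^2G|^2+D^2U(\nabla G,\nabla G)\big)d\nu\le\int(\LL G)^2d\nu ,\label{bochner}
\end{gather}
the last one for $G$ satisfying the Neumann condition.

For $x\ne y$ we always write $q=|y-x|$ and $e=(y-x)/q$. The following is \cite[Theorem 2.1]{AC} with an error term.

\begin{lem}\label{twopoint}
Let $f$ solve $\partial_tf=\Delta f-Y_t\cdot\nabla f$ in $O$ with the Neumann condition, where $Y$ is bounded, smooth for $t>0$, and
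\[
(Y_t(y)-Y_t(x))\cdot e\ge\Psi(q,t)-\er_t(x)-\er_t(y)
\]
with $\er\ge0$ smooth. Let $\omega(q,t)$ be smooth, with $\omega(0,t)\ge0$, $0<\omega_q\le C_0$ and $\omega_t\ge4\omega_{qq}-\Psi\omega_q$. If $f_0(y)-f_0(x)\le\omega(q,0)$, then
\[
f_t(y)-f_t(x)\le\omega(q,t)+E_t(x)+E_t(y),
\]
where $E$ solves the same Neumann problem with source $C_0\er$ and $E_0=0$.
\end{lem}

\begin{proof}
Suppose that $(f-E)_t(y)-(f+E)_t(x)-\omega(q,t)-\eta\exp(t)$ reaches zero for a first time, where $\eta>0$. Then $x\ne y$. By strict convexity and the Neumann condition, both points are interior. Hence $\nabla(f-E)(y)=\nabla(f+E)(x)=\omega_qe$. Moving the points together in directions orthogonal to $e$, and oppositely along $e$, gives $\Delta(f-E)(y)-\Delta(f+E)(x)\le4\omega_{qq}$. The time derivative of the expression is then at most $-\eta\exp(t)$, a contradiction.
\end{proof}

\section{Main results}\label{sec3}

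We first state the stability estimate.

\begin{thm}\label{thm1}
Let $p>2$ and $0<\varepsilon<1$. There is $\Lambda=\Lambda(p,\varepsilon)$ with the following property. If $n\ge1$, $\Omega\in\mathcal C_n$ and $\lambda_1(\Omega,p)D^p\ge\Lambda$, then every $u\in W_0^{1,p}(\Omega)$ satisfies
\begin{multline*}
\int_\Omega|\nabla u|^pdx-\lambda_1(\Omega,p)\int_\Omega|u|^pdx\\
\ge(1-\varepsilon)\frac{6\pi^2I(\Omega,p)}{pD^2}\inf_{c\in\R}\int_\Omega\Big(|u|^{\frac p2-1}u-cu_1^{\frac p2}\Big)^2dx .
\end{multline*}
The hypothesis holds for every $\Omega\in\mathcal C_n$ if $n\ge p\Lambda^{1/p}$.
\end{thm}

\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1},
\[
\Gamma(\Omega,p)\ge(1-\varepsilon)\frac{6\pi^2I(\Omega,p)}{pD^2}\ge(1-\varepsilon)\frac{6\pi^2A_p}{p}\,\frac{\lambda_1(\Omega,p)^{1-2/p}}{D^2}.
\]
For every $n\ge2$ there are boxes in $\R^n$ with $\lambda_1D^p\to\infty$ and $D^2\lambda_1^{2/p-1}\Gamma\to6\pi^2A_p/p$. Hence the constants here and in Theorem \ref{thm1} are optimal.
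\end{thm}

\begin{thm}\label{thm3}
For every $p>2$,
\[
\lim_{n\to\infty}\frac{\mathcal G_{p,n}}{n^{p-2}}=3\pi^2\left(\frac4{p(p-2)}\right)^{\frac{p-2}2}.
\]
The limit is achieved by the cylinders of height $\sqrt{2/p}$ over $(n-1)$-dimensional balls of diameter $\sqrt{1-2/p}$.
\end{thm}

\begin{rem}
For $p=4$ the constant $6\pi^2A_p/p$ equals $\sqrt3\,\pi^2/2$, while the constant in \eqref{CHbound}, which needs no threshold, is $1/90$. In this case $\mathcal G_{4,n}\sim\frac32\pi^2n^2$.
\end{rem}

\section{Proofs}\label{sec4}

\subsection{Estimates for the weight}
The inequality \eqref{hardy} below is a variant of the ground-state Hardy inequality of \cite{CH}. Vector fields built from the one-dimensional problem, as in our proof of $A\ge A_p$, were used by Della Pietra \cite{DP} to compare first eigenvalues.

\begin{lem}\label{weight}
For every $\Omega\in\mathcal C_n$ we have $A\ge A_p$, with equality for an interval. Moreover, $\int r^{-s}d\mu\le C(p,s)$ for $0<s<p-1$, and
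\begin{equation}\label{hardy}
\int(a^{-1}+a+r^p)f^2d\mu\le C(p)\int\big(f^2+\kappa^{-2}a|\nabla f|^2\big)d\mu,\qquad f\in\V .
\end{equation}
\end{lem}

\begin{proof}
Let $K\in C^1(0,\infty)$ be bounded and nonincreasing, with $tK'(t)$ bounded and tending to zero as $t\to0$. Put
\[
\mathcal SK(t)=(1-t^p)K(t)+\Big(\frac1{p-1}+t^p\Big)tK'(t).
\]
By \eqref{eqw} and \eqref{hess}, $\dv_\mu(K(r)X)\ge\lambda\,\mathcal SK(r)$ on $\{r>0\}$, with equality for an interval. Approximating $K$ by $K(\max\{t,\eta\})$, we obtain
\begin{equation}\label{stein}
\int\zeta\,\mathcal SK(r)\,d\mu\le\kappa^{-1}\int|K(r)|r^{p-1}|\nabla\zeta|\,d\mu,\qquad0\le\zeta\in\V.
\end{equation}

Taking $K=-1$ and $\zeta=f^2$, and using Young's inequality, bounds $\int r^pf^2d\mu$ as in \eqref{hardy}. For $K=(t+\eta)^{-s}$ we have $\mathcal SK\ge(1-\frac s{p-1})K-(1+s)t^{p-s}$. With $\zeta=1$ and $\eta\to0$ this bounds $\int r^{-s}d\mu$. With $s=p-2$ and $\zeta=f^2$ it gives
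\[
\frac1{p-1}\int r^{2-p}f^2d\mu\le(p-1)\int r^2f^2d\mu+\frac2\kappa\int r|f||\nabla f|\,d\mu .
\]
Young's inequality and $r^{4-p}\le r^{2-p}+r^p$ bound $\int r^{2-p}f^2d\mu$. So \eqref{hardy} follows once we know that $A\ge A_p$.

Let $\rho(t)=t^{p-2}(1+(p-1)t^p)^{-2}$ and
\[
\Phi(t)=\int_0^t(1-s^p)\rho(s)ds=\frac{t^{p-1}}{(p-1)(1+(p-1)t^p)}.
\]
Then $\rho\,\mathcal SK=(\Phi K)'$. Evaluating two beta integrals shows that $\int_0^\infty(A_p-t^{p-2})\rho\,dt=0$. Hence
\[
K(t)=\frac1{\Phi(t)}\int_0^t(A_p-s^{p-2})\rho(s)ds
\]
is bounded and solves $\mathcal SK=A_p-t^{p-2}$. This equation and $K(0+)=A_p$ give the required behavior of $tK'$.

To see that $K$ is nonincreasing, fix $t_0$ and let $k(t)=A_p-t^{p-2}-K(t_0)(1-t^p)$. The integrals of $k\rho$ over $(0,t_0)$ and $(t_0,\infty)$ vanish, so $k$ has a zero in each interval. Since $k$ is a convex function of $t^p$, we get $k(t_0)\le0$. Thus $K'(t_0)=\rho(t_0)k(t_0)/\Phi(t_0)\le0$. Now \eqref{stein} with $\zeta=1$ gives $A\ge A_p$, with equality for an interval.
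\end{proof}

In Sections 4.1--4.5 we consider a sequence $\Omega_j\in\mathcal C_{n_j}$ such that
\begin{equation}\label{seq}
D\le1,\qquad\kappa\to\infty .
\end{equation}
No assumption is made on $n_j$. We omit the index $j$. Limits and $o(1)$ refer to $j\to\infty$, and constants $c,C$ are independent of $j$. Note that $|x|\le1$ on $\Omega$, and that $a$ and $a^{-1}$ are bounded in $L^{1+c}(\mu)$.

\begin{lem}\label{ui}
If $f\in\V$ and $\norm f_a\le C$, then
\[
\lim_{T\to\infty}\limsup_j\int_{\{|f|>T\}}(a+a^{-1})f^2d\mu=0 .
\]
\end{lem}

\begin{proof}
By \eqref{hardy}, $\int|\nabla(f^2)|d\mu\le C$. The coarea formula and Theorem \ref{logconcave}(iii) give $\int(f^2-T^2)_+d\mu\le C/\log T$ for large $T$. Now apply \eqref{hardy} to $(|f|-T)_+$.
\end{proof}

In particular, for such $f$ the integral of $(1+a)(1+|f|)(1+|f|+|\nabla f|)$ against a bounded function that tends to zero in measure is $o(1)$. We use this without further comment.

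\subsection{A resolvent that preserves convexity}
For $x\in\Omega$ and $v\in\R^n$ let
\[
B(v)=\frac pI\Big(\Big|\nabla w-\frac vp\Big|^p-|\nabla w|^p+X\cdot v\Big),\qquad B^*(v)=v\cdot B'(v)-B(v),
\]
and $\mathcal D(v,v')=B(v)-B(v')-B'(v')\cdot(v-v')$. The Hessian $B''(v)$ is comparable to $\kappa^{2-p}|\nabla w-v/p|^{p-2}\,\mathrm{Id}$, and
\begin{equation}\label{B0}
B''(0)=a\,(\mathrm{Id}+(p-2)\n\otimes\n).
\end{equation}
It follows that
\begin{equation}\label{B1}
B(v)\asymp B^*(v)\asymp|v||B'(v)|\asymp a|v|^2+\kappa^{2-p}|v|^p,
\end{equation}
and, for $|v'|\le C$,
\begin{equation}\label{B2}
\begin{gathered}
\min\{\mathcal D(v,v'),\mathcal D(v',v)\}\ge ca|v-v'|^2-C\kappa^{2-p},\\
|B'(v)-B'(v')|\le C(1+a)|v-v'|+C\kappa^{2-p}|v-v'|^{p-1}.
\end{gathered}
\end{equation}

Call $F(x,\xi)$ a \emph{datum} if $F=\psi(x)+\tilde F(x,\xi)$, where $\psi$ is convex, $\psi-w$ is bounded, and $\tilde F\in C_c(\overline\Omega\times\R^n)$. For $h>0$ consider
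\begin{equation}\label{res}
W-\frac hI\big(\Delta_pW-(p-1)|\nabla W|^p-\lambda\big)=F(x,\nabla W).
\end{equation}
By a solution we mean $W=w-\phi/p$ with $\phi\in\V$. A direct computation using \eqref{eqw} shows that, with $\gamma=p(w-F(\cdot,\nabla W))$, the weak form of \eqref{res} is
\begin{equation}\label{weak}
\int\Big[(\phi-\gamma)\zeta+h\big(B'(\nabla\phi)\cdot\nabla\zeta-B^*(\nabla\phi)\zeta\big)\Big]d\mu=0,\qquad\zeta\in\V.
\end{equation}
Solutions are $C^1$ by \cite{Tol}, because $\Delta_p(e^{-W})$ is bounded.

\begin{lem}\label{three}
For every datum, \eqref{res} has a solution. If $W_0,W_1,W_2$ are solutions for data satisfying $2F_0(\frac{x+y}2,\xi)\le F_1(x,\xi)+F_2(y,\xi)$ for all $x,y,\xi$, then
\[
2W_0\Big(\frac{x+y}2\Big)\le W_1(x)+W_2(y).
\]
In particular, solutions are convex if $F$ is convex in $x$.
\end{lem}

\begin{proof}
Here the domain is fixed. Given $\gamma\in L^\infty$, minimize $\int e^\phi(hB(\nabla\phi)+\phi-1-\gamma)d\mu$ over $\V$. Truncation at $\pm\norm\gamma_\infty$ lowers this functional, so the direct method gives a minimizer $\phi_\gamma$ with $|\phi_\gamma|\le\norm\gamma_\infty$. It satisfies \eqref{weak}. Testing two such equations with $e^\phi-e^{\phi'}$ yields
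\begin{multline*}
\int\Big[(\phi-\phi')(e^\phi-e^{\phi'})+he^\phi\mathcal D(\nabla\phi,\nabla\phi')+he^{\phi'}\mathcal D(\nabla\phi',\nabla\phi)\Big]d\mu\\
=\int(\gamma-\gamma')(e^\phi-e^{\phi'})d\mu .
\end{multline*}
For $\gamma$ in a ball of $L^\infty$, the functions $\phi_\gamma$ are precompact in $L^2(\mu)$. Hence $\gamma\mapsto\nabla\phi_\gamma$ is continuous from this ball, with the weak topology of $L^2(\mu)$, to $L^p(\mu)$. Since $w-F$ is bounded, Schauder's theorem gives a solution of \eqref{res}.

For the inequality, fix $\sigma>1$ and consider
\[
2W_0(z/\sigma)-W_1(x)-W_2(y)-\eta^{-1}|2z-x-y|^2,
\]
where $x,y\in\Omega$ and $z$ lies in a compact neighborhood of $\overline\Omega$ inside $\sigma\Omega$. As $W_1$ and $W_2$ blow up at $\partial\Omega$, for small $\eta$ the maximum is attained at interior points, with $x,y$ in a compact set independent of $\eta$. There
\[
\nabla W_1(x)=\nabla W_2(y)=\sigma^{-1}\nabla W_0(z/\sigma)=:\xi.
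\]

Each $\Delta_pW_i$ is continuous, so the equations hold in the viscosity sense. The theorem on sums \cite[Theorem 3.2]{CIL}, tested on vectors $(v,v,v)$, gives generalized Hessians $M_0,M_1,M_2$ of $W_0(\cdot/\sigma),W_1,W_2$ with $2M_0\le M_1+M_2$. For a fixed gradient, $\Delta_p$ is linear and monotone in the Hessian. Therefore
\[
2\sigma^{-p}(\Delta_pW_0)(z/\sigma)\le\Delta_pW_1(x)+\Delta_pW_2(y).
\]
Subtract $2(p-1)|\xi|^p$ and use \eqref{res}. Since $W_0-F_0$ is bounded, we find
\[
2W_0(z/\sigma)-W_1(x)-W_2(y)\le2F_0(z/\sigma,\sigma\xi)-F_1(x,\xi)-F_2(y,\xi)+O(\sigma-1).
\]
Let $\eta\to0$, so that $2z=x+y$. The convex part $\psi_0$ of $F_0$ satisfies $\psi_0(z/\sigma)\le\psi_0(z)+(1-\sigma^{-1})(\psi_0(0)-\inf\psi_0)$, and $\tilde F_0$ is continuous with compact support. So the upper limit of the right-hand side as $\sigma\to1$ is nonpositive.
\end{proof}

\subsection{The linear model and averaging}
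Choose coordinates in which the covariance of $\mu$ is diagonal, with entries $\sigma_1^2\ge\sigma_2^2\ge\cdots$. Then $\sum\sigma_i^2\le1$. Regard $\R^n$ as a subspace of $\ell^2$, and let $\Pi_k$ be the projection onto the first $k$ coordinates. Theorem \ref{logconcave}(ii), applied to a marginal of $\mu$, gives
\begin{equation}\label{shell}
\Var_\mu\big(|\Pi_k^\perp x|^2\big)\le Ck^{-1/2}.
\end{equation}

Pass to a subsequence along which $\sigma_i\to\bar\sigma_i$ for each $i$. Choose $k_j\to\infty$ so slowly that $\sum_{i\le k_j}|\sigma_i^2-\bar\sigma_i^2|\to0$, and put $Q=\Pi_{k_j}$. The images of $\mu$ under $Q$ are then tight in $\ell^2$. Along a further subsequence they converge weakly to a centered probability measure $\bar\mu$. Set
\begin{equation}\label{L}
L:=\operatorname{diam}(\operatorname{supp}\bar\mu)\le1 .
\end{equation}

Choose a smooth strictly convex $O\Subset\Omega$ with $\mu(O)\to1$. Let $\tilde w$ be a mollification of $w$ that is within $1/j$ of $w$ in $C^1(\overline O)$, and in $C^2$ on $\overline O\cap\{r\ge1/j\}$. Fix $\delta>0$. The \emph{linear model} is the probability measure
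\[
\nu=e^{-U}dx\ \text{ on }O,\qquad U=p\tilde w+\delta^{-1}|Q^\perp x|^2+\text{const},
\]
with $\LL$ and $S_t$ as in Section \ref{sec2}. By \eqref{shell}, $d\nu/d\mu$ is bounded and tends to $1$ in measure. Lipschitz functions on $O$ are extended to $\Omega$ by composing with the nearest-point projection.

\begin{lem}\label{indep}
Let $\beta\in C_c(0,\infty)$, and let $|f|\le C$ and $\int|\nabla f|d\nu\le C$. Then $\operatorname{Cov}_\mu(\beta(r),f)\to0$ and $\int(a-1)f\,d\mu\to0$.
\end{lem}

\begin{proof}
The second claim follows from the first by uniform integrability of $a$. By \eqref{semi1} and \eqref{semi2}, we may assume that $f$ is uniformly Lipschitz, and also that $\int f\,d\mu=0$.

Take $h=1$, and let $W_\pm=w-\phi_\pm/p$ solve \eqref{res} with the data $w(x)\mp\beta(|\xi|/\kappa)/p$. Testing \eqref{weak} with $1$ gives
\[
\int\phi_\pm\,d\mu=\int B^*(\nabla\phi_\pm)d\mu\pm\int\beta(|\nabla W_\pm|/\kappa)d\mu .
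\]
Since $|\phi_\pm|\le\norm\beta_\infty$, \eqref{B1} gives $\int|\nabla\phi_\pm|d\mu\le C$. Hence $\beta(|\nabla W_\pm|/\kappa)-\beta(r)\to0$ in measure.

Now $w$ solves \eqref{res} with the datum $w$. Lemma \ref{three} gives $2w\le W_++W_-$, that is, $\phi_++\phi_-\le0$. Adding the two identities, we conclude that $\int B^*(\nabla\phi_+)d\mu\to0$. By \eqref{B1}, both $B'(\nabla\phi_+)$ and $\nabla\phi_+$ tend to zero in $L^1(\mu)$. The $L^1$-Poincar\'e inequality gives $\int\phi_+f\,d\mu\to0$. Testing \eqref{weak} with $f$ yields $\int\beta(r)f\,d\mu\to0$.
\end{proof}

The next lemma is related to the stability theory for heat flows in \cite{ASZ,GV}. We give a direct proof.

\begin{lem}\label{tangent}
For $P=|Qx|^2$ we have $\lim_{t\to0}\limsup_j\norm{\nabla(P-S_tP)}_{L^2(\nu)}=0$.
\end{lem}

\begin{proof}
The function $f=P-S_tP$ is uniformly Lipschitz and $\norm f_{L^1(\nu)}\le C\sqrt t$. By the spectral theorem, $\int|\nabla f|^2d\nu\le\int\nabla f\cdot\nabla P\,d\nu$. So it suffices to prove that
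\begin{equation}\label{tan}
\int\nabla f\cdot Qx\,d\mu\to0
\end{equation}
for every uniformly Lipschitz sequence $f$ tending to zero in measure.

Fix $\eta>0$. Choose finitely many disjoint $\bar\mu$-continuity sets of positive measure and diameter at most $\eta$, with total measure at least $1-\eta$. Take two of them, $E_0$ and $E_1$, and points $y_i\in E_i$. For $K>0$ let $\mu_K$ be the probability measure proportional to $e^{-K|Q^\perp x|^2}\mu$. By \eqref{shell}, $\mu_K-\mu\to0$ in total variation. Let $\rho_i\mu_K$ be $\mu_K$ conditioned on $\{Qx\in E_i\}$.

Let $(x_0,x_1)$ be the optimal quadratic coupling of these two measures, and let $\rho_s\mu_K$ be the law of $x_s=(1-s)x_0+sx_1$. McCann's Jacobian inequality \cite{McC} and the convexity of $w$ give, almost surely,
\[
\rho_s(x_s)\le\rho_0(x_0)^{1-s}\rho_1(x_1)^s\exp\big(-Ks(1-s)|Q^\perp(x_1-x_0)|^2\big).
\]
Since $\mathbb E\log\rho_{1/2}(x_{1/2})\ge0$, we obtain $\mathbb E|Q^\perp(x_1-x_0)|^2\le C_\eta/K$ for large $j$. Also $\rho_s\le(1+C_\eta s)\max\rho_0$ and $|x_s-x_0|\le s$. As $E_0$ is a continuity set, it follows that
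\[
\lim_{s\to0}\limsup_j\sup_{s'\le s}\norm{\rho_{s'}-\rho_0}_{L^1(\mu_K)}=0.
\]

For fixed $s$,
\[
\int_0^s\mathbb E\big[\nabla f(x_{s'})\cdot(x_1-x_0)\big]ds'=\int f(\rho_s-\rho_0)d\mu_K\to0,
\]
while $|Q(x_1-x_0)-(y_1-y_0)|\le2\eta$. Divide by $s$, and let $s\to0$ and then $K\to\infty$. This gives
\[
\limsup_j\Big|\int_{\{Qx\in E_0\}}\nabla f\cdot(y_1-y_0)\,d\mu\Big|\le C\eta\,\bar\mu(E_0).
\]
Multiply by $\bar\mu(E_1)$ and sum over $E_0$ and $E_1$. Because $\bar\mu$ is centered, the terms containing $y_1$ contribute $O(\eta)$. Letting $\eta\to0$ proves \eqref{tan}.
\end{proof}

Call a sequence of smooth functions $G$ on $\overline O$ \emph{regular} if it satisfies the Neumann condition and $\norm{\nabla G}_\infty+\norm{\LL G}_{L^2(\nu)}\le C$.

\begin{lem}\label{hom}
Let $G$ be the sum of a regular sequence and a fixed multiple of $|Qx|^2$. Let $\zeta\in\V$ satisfy $\norm\zeta_\infty+\norm\zeta_a\le C$. Then $\n\cdot\nabla G\to0$ in measure, and
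\[
\int(a-1)\nabla G\cdot\nabla\zeta\,d\mu\to0,\qquad\int(a-1)|\nabla G|^2\zeta\,d\mu\to0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{tangent} we may assume that $G$ is regular. Put $\xi=\nabla\tilde w/\kappa$, and let $0\le\beta\in C_c^\infty(0,\infty)$. On the support of $\beta(|\xi|)$, \eqref{hess} gives $0\le D^2\tilde w\le C\kappa^2$. Hence $|D\xi\,\nabla G|^2\le CD^2\tilde w(\nabla G,\nabla G)$ there. By \eqref{bochner}, the fields
\[
Y_1=\beta(|\xi|)\nabla G,\qquad Y_2=\beta(|\xi|)(\xi\cdot\nabla G)\nabla G
\]
have $\nu$-divergence bounded in $L^2(\nu)$. Both are tangent to $\partial O$. By Theorem \ref{logconcave}(i) and \eqref{nk},
\[
\int\beta(|\xi|)(\xi\cdot\nabla G)^2d\nu=\frac1\kappa\int Y_2\cdot\nabla\tilde w\,d\nu\le\frac C\kappa\Var_\nu(\tilde w)^{1/2}\le\frac{C\sqrt n}\kappa\to0 .
\]
The laws of $r$ are tight in $(0,\infty)$ by Lemma \ref{weight}, so the first claim follows.

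For the second claim, approximate $a$ from below by $\beta(r)$. Since $\norm\zeta_a\le C$, it suffices to treat $\beta(|\xi|)-\bar\beta$ in place of $a-1$, where $\bar\beta=\int\beta(r)d\mu$, and $\nu$ in place of $\mu$. The divergence of $Y_1-\bar\beta\nabla G$ is bounded in $L^2(\nu)$. By \eqref{semi2}, replacing $\zeta$ by $S_t\zeta$ therefore changes the integral by $O(t^{1/4})$. For fixed $t$, Lemma \ref{indep} applies to $\nabla G\cdot\nabla S_t\zeta$, by \eqref{semi1} and \eqref{bochner}. It also applies to $|\nabla G|^2\zeta$, which gives the third claim.
\end{proof}

\subsection{The kernel of the linear model}
Fix $\tau>0$, $k\in\mathbb N$ and $z\in\R^k$. Let $s=s(t)=\delta+2t$ and $c_k=\int|\Pi_k^\perp x|^2d\mu$, and define
\[
g_z(x)=(2\pi\delta)^{-k/2}\exp\Big(-\frac{|x-z|^2-c_k}{2\delta}\Big),\qquad M_t(\cdot,z)=S_tg_z .
\]
By \eqref{semi1}, $\log M_t$ is bounded and $|\nabla\log M_t|\le(1+|z|)/\delta$.

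\begin{prop}\label{kernel}
The field $Y_t=\nabla U-2\nabla\log M_t$ satisfies
\[
(Y_t(y)-Y_t(x))\cdot e\ge\frac{2q}{s}-\er_t(x)-\er_t(y),\qquad x,y\in O,\quad0<t\le\tau,
\]
with smooth $\er\ge0$ such that $\int_0^\tau\norm{\er_t}_{L^1(\nu)}dt+\norm{\er_\tau}_{L^1(\nu)}\to0$.
\end{prop}

\begin{proof}
Put $\varphi_t=2\log M_t+|Qx|^2/s$ and $b_t=2Qx/s$. The equation $\partial_tM=\LL M$ and the identity $\partial_t(|Qx|^2/s)=-|b_t|^2/2$ give
\begin{equation}\label{lin}
\int\partial_t\varphi\,\zeta\,d\nu=\int\Big[(b-\nabla\varphi)\cdot\nabla\zeta+\Big(\frac12|\nabla\varphi|^2-b\cdot\nabla\varphi\Big)\zeta\Big]d\nu .
\end{equation}
By \eqref{shell}, there is a bounded affine function $\phi^0$ with $\phi^0-\varphi_0\to0$ in measure. We compare \eqref{lin} with a nonlinear scheme that starts from $\phi^0$ and preserves convexity.

\smallskip\noindent\textbf{(i) The scheme.}
Let $h>0$ be small with $\tau/h\in\mathbb N$, and put $t_m=mh$. Choose a continuous compactly supported map $\chi$ with $|\chi(\xi)|\le|\xi|$, and $\chi(\xi)=\xi$ for $|\xi|\le\kappa^2$. Starting from $W^0=w-\phi^0/p$, let $W^m=w-\phi^m/p$ solve \eqref{res} with the datum
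\[
F(x,\xi)=W^{m-1}(x)+\frac hp\dv b-h\,b(x)\cdot\chi(\xi),\qquad b=b_{t_m}.
\]
Since $b$ is linear, every $W^m$ is convex by Lemma \ref{three}. With $v=\nabla\phi^m$, the weak form is
\begin{equation}\label{non}
\int\frac{\phi^m-\phi^{m-1}}h\,\zeta\,d\mu=\int\Big[(b-B'(v))\cdot\nabla\zeta+\big(B^*(v)-b\cdot v+R_m\big)\zeta\Big]d\mu ,
\end{equation}
where $R_m=p\,b\cdot(\chi(\nabla W^m)-\nabla W^m)$. We have
\[
|R_m|\le C\kappa^{2-2p}|\nabla W^m|^p\le C\kappa^{2-p}(r^p+B(v)).
\]

Let $H(\theta)=e^\theta-1-\theta$. Testing \eqref{non} with $e^{\phi^m}-1$ and using the convexity of $H$, we get
\[
\int\Big[\frac{H(\phi^m)-H(\phi^{m-1})}h+e^{\phi^m}B(v)+B^*(v)\Big]d\mu\le\int\Big[b\cdot v+|R_m|(1+e^{\phi^m})\Big]d\mu .
\]
The right-hand side can be absorbed, using $\int a^{-1}d\mu\le C$ and \eqref{hardy} for $e^{\phi^m/2}$. By induction on $m$, for fixed $h$ and large $j$,
\begin{equation}\label{apriori}
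\int(1+e^{\phi^m})(1+B(v))\,d\mu\le C_h,\qquad\int|R_m|(1+e^{\phi^m})\,d\mu\to0 .
\end{equation}

\smallskip\noindent\textbf{(ii) Consistency.}
Below, $C$ is independent of $h$, and $o(1)$ is taken with $h$ fixed. Put
\[
v'=\nabla\varphi_{t_m},\qquad\theta=\theta^m=\phi^m-\varphi_{t_m},\qquad f=e^{\theta/2},\qquad\zeta=f^2-1 .
\]
Then $|v'|\le C$, and $\norm f_a\le C_h$ by \eqref{apriori}. Average \eqref{lin} over $(t_{m-1},t_m)$. Replacing $\nu$ by $\mu$ costs $o(1)$. Replacing $\nabla\varphi_t$ and $b_t$ by their values at $t_m$ costs at most $C\int\Theta_m(|\zeta|+|\nabla\zeta|)d\mu$, where
\[
\Theta_m=\frac1h\int_{t_{m-1}}^{t_m}\big(|\nabla\varphi_t-v'|+|b_t-b|\big)dt\le C .
\]
The spectral theorem gives
\begin{equation}\label{time}
\norm{\nabla\varphi_t-\nabla\varphi_{t'}}_{L^2(\nu)}\le C\Big(\frac{t-t'}t+\sqrt{t-t'}\Big),\qquad0<t'<t .
\end{equation}
Hence $d_m^2:=\int(1+a^{-1})\Theta_m^2\,d\mu\le C(m^{-1}+\sqrt h)^c+o(1)$.

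The sequence $\log M_{t_m}$ is regular, so Lemma \ref{hom} applies to $G=\varphi_{t_m}$. With \eqref{B0} it shows that $B'(v')-av'$ and $B^*(v')-\frac12a|v'|^2$ tend to zero in measure. Both are bounded by $C(1+a)$. Truncate $f$ using Lemma \ref{ui}, and apply the two integral statements of Lemma \ref{hom}. We conclude that $\varphi_{t_m}$ and $\varphi_{t_{m-1}}$ satisfy \eqref{non} for this $\zeta$, with $v'$ in place of $v$ and without $R_m$, up to an error
\[
C\int\Theta_m(|\zeta|+|\nabla\zeta|)\,d\mu+o(1).
\]

\smallskip\noindent\textbf{(iii) Comparison.}
Let $H_m=\int H(\theta^m)d\mu$ and $J_m=\int a(1+e^\theta)|\nabla\theta|^2d\mu$. Subtract the two equations and use
\[
B^*(v)-B^*(v')=\mathcal D(v',v)+v'\cdot(B'(v)-B'(v')).
\]
This gives
\begin{multline*}
\frac{H_m-H_{m-1}}h+\int\big(e^\theta\mathcal D(v,v')+\mathcal D(v',v)\big)d\mu\\
\le\int\zeta\big[v'\cdot(B'(v)-B'(v'))-b\cdot\nabla\theta\big]d\mu+C\int\Theta_m(|\zeta|+|\nabla\zeta|)d\mu+o(1).
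\end{multline*}
By \eqref{B2}, the integral on the left is at least $cJ_m-o(1)$. H\"older's inequality and \eqref{apriori} give $\kappa^{2-p}\int|\nabla\theta|^{p-1}|\zeta|d\mu\to0$. Since $(f-1)^2\le H(\theta)$, \eqref{hardy} gives
\[
\int(a+a^{-1})(f-1)^2d\mu\le CH_m+o(1).
\]
Finally, $|\zeta|=(f+1)|f-1|$, $|\nabla\zeta|=f^2|\nabla\theta|$ and $\Theta_mf\le\Theta_m+C|f-1|$. By \eqref{B2} and the Cauchy--Schwarz inequality, the right-hand side is at most
\[
CJ_m^{1/2}(H_m^{1/2}+d_m)+C(H_m+d_m^2)+o(1).
\]
Therefore $H_m+chJ_m\le H_{m-1}+Ch(H_m+d_m^2)+o(1)$. As $H_0\to0$, the discrete Gronwall inequality yields
\begin{equation}\label{conv}
\lim_{h\to0}\limsup_j\ h\sum_mJ_m=0 .
\end{equation}

\smallskip\noindent\textbf{(iv) Conclusion.}
For any $t$ and $m$,
\[
Y_t=p\nabla W^m+\frac{2Qx}s+\frac{2Q^\perp x}\delta+\big[\nabla\theta^m+\nabla(\varphi_{t_m}-\varphi_t)+p\nabla(\tilde w-w)\big].
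\]
Since $W^m$ is convex and $s\ge\delta$, the required inequality holds with $\er_t$ equal to the length of the bracket. Note that $\int|\nabla\theta^m|d\mu\le CJ_m^{1/2}$. For $t<\tau$ take $m=\lceil t/h\rceil$. For $t=\tau$ take the index that minimizes $J_m$ subject to $t_m\ge\tau-\eta$. By \eqref{time} and \eqref{conv}, both norms of $\er$ tend to zero as $j\to\infty$, $h\to0$ and $\eta\to0$, in this order. A diagonal choice, followed by passing to a slightly larger smooth function, completes the proof.
\end{proof}

For functions on $O\times O$, write $F_1\succeq F_2$ if $F_1(x,y)\ge F_2(x,y)-\er(x)-\er(y)$ for all $x\ne y$, where $\er\ge0$ is continuous on $\overline O$ and $\norm\er_{L^1(\nu)}\to0$. We may always take $\er$ smooth. Let $\mathcal W$ be the $1$-Wasserstein distance, and put
\[
Z(x,y)=(\nabla U(y)-\nabla U(x))\cdot e\ge0 .
\]

\begin{prop}\label{alpha}
For every $\tau>0$,
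\[
Z(x,y)\succeq\frac2{\delta+2\tau}\Big(q-\min\big\{L,\ \mathcal W(S_\tau(x,\cdot),S_\tau(y,\cdot))\big\}\Big).
\]
\end{prop}

\begin{proof}
Fix $k$, a point $z\in\R^k$ and a unit vector $v\in\R^k$. The function $f_t=v\cdot\nabla_z\log M_t$ solves the Neumann problem $\partial_tf=\Delta f-Y_t\cdot\nabla f$ with $f_0=v\cdot(x-z)/\delta$. Apply Lemma \ref{twopoint} with $\Psi=2q/s$ and $\omega=q/s$. The error is
\[
E_\tau=C_0M_\tau^{-1}\int_0^\tau S_{\tau-t}(M_t\er_t)\,dt,
\]
which tends to zero in $L^1(\nu)$ by Proposition \ref{kernel}.

From now on $s=\delta+2\tau$. The function $\hat f(y)=\inf_x(f_\tau(x)+E_\tau(x)+q/s)$ is $s^{-1}$-Lipschitz, and $|\hat f-f_\tau|\le E_\tau$. So $\nabla S_t(\hat f-f_\tau)\to0$ in $L^2(\nu)$ for each $t>0$, and $|\nabla S_t\hat f|\le1/s$. As $f_\tau$ is regular, $\norm{\nabla(f_\tau-S_tf_\tau)}_{L^2(\nu)}\le C\sqrt t$. We conclude that $(|\nabla f_\tau|-1/s)_+\to0$ in $L^1(\nu)$.

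Let $N(x,z)=\nabla_x\log M_\tau(x,z)$. By \eqref{semi1}, its first two derivatives in $z$ are bounded, locally uniformly in $z$. Using finite nets, the last conclusion and Proposition \ref{kernel} at time $\tau$ therefore hold with a single error function for all $v$ and all $z$ in a given ball. Outside a large ball we use $|N|\le C(1+|z|)$ and $Z\ge0$. Letting the radius grow slowly, we obtain $\er\to0$ in $L^1(\nu)$ such that, for all $x,y,z,z'$,
\begin{align*}
Z(x,y)&\ge\frac{2q}s+2(N(y,z)-N(x,z))\cdot e-(1+|z|^2)(\er(x)+\er(y)),\\
|N(x,z)-N(x,z')|&\le\frac{|z-z'|}s+(1+|z|^2+|z'|^2)\,\er(x).
\end{align*}

Put $g_*=\int g_z\,dz=\exp(-(|\Pi_k^\perp x|^2-c_k)/2\delta)$ and $M_*=S_\tau g_*$. The probability measures $\pi_x=M_\tau(x,z)dz/M_*(x)$ on $\R^k$ have bounded second moments, and $\int N(x,z)d\pi_x(z)=\nabla\log M_*(x)$. Integrate the two inequalities over an optimal coupling $(z,z')$ of $\pi_y$ and $\pi_x$. This gives
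\[
Z(x,y)\succeq\frac2s\big(q-\mathcal W(\pi_x,\pi_y)\big)-2|\nabla\log M_*(x)|-2|\nabla\log M_*(y)| .
\]

The measure $\pi_x$ is obtained from $g_*S_\tau(x,\cdot)/M_*(x)$ by projecting with $\Pi_k$ and convolving with a fixed Gaussian. Neither operation increases $\mathcal W$. Removing the weight $g_*/M_*(x)$ costs at most $CS_\tau|g_*-1|(x)$. Moreover, the distance from $\Pi_kx$ to $\Pi_k(\operatorname{supp}\bar\mu)$ tends to zero in $L^1(\nu)$, and this set has diameter at most $L$.

Thus the claim holds with the additional error $2|\nabla\log M_*|+CS_\tau|g_*-1|$. By \eqref{shell}, its norm in $L^2(\nu)$ is at most $Ck^{-1/4}$, with $C$ independent of $k$. Let $k\to\infty$ slowly.
\end{proof}

\subsection{The sharp weighted Poincar\'e inequality}
Define
\[
\gamma(\Omega)=\inf\Big\{\int a|\nabla f|^2d\mu:\ f\in\V,\ \Var_\mu(f)=1\Big\}.
\]

\begin{prop}\label{key}
For a sequence satisfying \eqref{seq}, with $L$ as in \eqref{L}, we have $\liminf_j\gamma(\Omega_j)\ge3\pi^2/L^2$. The right-hand side is $+\infty$ if $L=0$.
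\end{prop}

\begin{proof}
Fix $L'>L$ and $0<\vartheta<\pi/L'$. Let $\omega_0$ be a smooth function on $[0,\infty)$ with $\omega_0'>0$ and $\omega_0(q)=\sin(\vartheta q/2)$ on $[0,L']$. Put $\Psi_*=(4\omega_0''+3\vartheta^2\omega_0)/\omega_0'$. On $[0,L']$,
\[
\Psi_*=4\vartheta\tan(\vartheta q/2),\qquad4\Psi_*''=\Psi_*\Psi_*',\qquad\Psi_*'\ge2\vartheta^2 .
\]

\noindent\textbf{(i) The modulus of convexity.}
We claim that for each $\alpha_0>0$ there is $\delta>0$ for which
\begin{equation}\label{modulus}
Z\succeq\Psi_*(q)-\alpha_0 .
\end{equation}
Let $\tau$ be small and $\delta=\tau^3$. Put $\alpha_1=\alpha_0+\max_{[0,1]}|\Psi_*|$. Since $Z\ge0$, we have $Z\succeq\Psi_*-\alpha_1$.

Suppose that $Z\succeq\Psi:=\Psi_*-\alpha$ for some $\alpha\in[\alpha_0,\alpha_1]$. Let $\mathcal A=4\partial_q^2-\Psi\partial_q$. Then $\mathcal A\Psi=\alpha\Psi_*'\ge2\alpha_0\vartheta^2$ on $[0,L']$. The function
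\[
\omega(q,t)=q-t\Psi-\frac{t^2}2\mathcal A\Psi+C_1t^3
\]
satisfies $\omega_t-\mathcal A\omega=t^2(3C_1+\frac12\mathcal A^2\Psi)\ge0$ on $[0,1]$ if $C_1$ is large. For $t\le\tau$ and $\tau$ small we also have $\omega(0,t)=\alpha t+O(t^2)\ge0$ and $\frac12\le\omega_q\le2$. These choices are uniform in $\alpha$. Applying Lemma \ref{twopoint} to all $1$-Lipschitz initial data gives
\[
\omega(q,\tau)\succeq\mathcal W(S_\tau(x,\cdot),S_\tau(y,\cdot)).
\]

By Proposition \ref{alpha}, for $q\le L'$ and $\tau$ small,
\[
Z\succeq\frac{2(q-\omega(q,\tau))}{2\tau+\tau^3}=\Psi+\frac\tau2\mathcal A\Psi+O(\tau^2)\ge\Psi+\frac{\alpha_0\vartheta^2\tau}2 .
\]
For $q\ge L'$ the same proposition gives $Z\succeq2(L'-L)/(2\tau+\tau^3)$, which exceeds the last expression when $\tau$ is small. Thus $\alpha$ can be lowered by the fixed amount $\alpha_0\vartheta^2\tau/2$. Finitely many steps give \eqref{modulus}.

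\smallskip\noindent\textbf{(ii) The spectral gap.}
We may assume that $\gamma(\Omega_j)\to\gamma_0<\infty$. Fix $0<\eta<1/2$. Truncating centered almost minimizers with Lemma \ref{ui}, we obtain bounded $f\in\V$ such that
\[
\Var_\mu(f)\ge1-\eta,\qquad\int a|\nabla f|^2d\mu\le\gamma_0+o(1).
\]
Fix $\alpha_0$ and use the linear model from (i). By \eqref{semi2}, there is $t_0>0$ such that $G=S_{t_0}f$ has $\Var_\nu(G)\ge1-2\eta$ for large $j$. Since $d\nu/d\mu\to1$, both $t_0$ and the Lipschitz bound for $G$ are independent of $\alpha_0$.

The sequence $G_1=S_{2t_0}f$ is regular. Using Lemma \ref{hom} twice,
\begin{align*}
\int|\nabla G|^2d\nu&=\int\nabla f\cdot\nabla G_1\,d\nu=\int a\nabla f\cdot\nabla G_1\,d\mu+o(1)\\
&\le\gamma_0^{1/2}\norm{\nabla G_1}_{L^2(\nu)}+o(1)\le\gamma_0^{1/2}\norm{\nabla G}_{L^2(\nu)}+o(1).
\end{align*}
Hence $\int|\nabla G|^2d\nu\le\gamma_0+o(1)$. The spectral theorem and Jensen's inequality give
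\[
\Var_\nu(S_tG)\ge(1-2\eta)\exp\Big(-\frac{2\gamma_0t}{1-2\eta}\Big)-o(1).
\]

On the other hand, by \eqref{modulus}, Lemma \ref{twopoint} applies to $S_tG$ with
\[
\omega=C\Big(e^{-3\vartheta^2t}\omega_0(q)+\alpha_0t\max_{[0,1]}\omega_0'\Big).
\]
Since $G$ is bounded, this yields $\Var_\nu(S_tG)\le C(e^{-3\vartheta^2t}+\alpha_0t)^2+o(1)$, with $C$ independent of $\alpha_0$ and $t$. Let $j\to\infty$, then $\alpha_0\to0$, then $t\to\infty$. We obtain $\gamma_0\ge3\vartheta^2(1-2\eta)$. Finally, let $\eta\to0$, $\vartheta\to\pi/L'$ and $L'\to L$.
\end{proof}

\subsection{Stability and the gap}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
By scaling we may take $D=1$. There is $\Lambda(p,\varepsilon)$ such that $\lambda\ge\Lambda$ implies $\gamma(\Omega)\ge3\pi^2(1-\varepsilon)$. Otherwise we would have a sequence contradicting Proposition \ref{key}, as $L\le1$.

Let $g$ be as in Theorem \ref{remainder}. By the first bound in that theorem, the truncations of $g$ belong to $\V$. The second bound then gives
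\begin{equation}\label{stab}
\int_\Omega(|\nabla u|^p-\lambda|u|^p)dx\ge\frac{2I}p\,\gamma(\Omega)\Var_\mu(g).
\end{equation}
The variance is the infimum in the statement. The last assertion follows from \eqref{nk}.
\end{proof}

For optimality we need an upper bound on cylinders.

\begin{lem}\label{cyl}
Let $\Omega_j$ satisfy \eqref{seq}, fix $\ell>0$, and put $\Omega^\ell=\Omega\times(0,\ell)$. Then $\lambda_1(\Omega^\ell,p)/\lambda\to1$ and
\[
\Gamma(\Omega^\ell,p)\le\frac{2I}p\Big(\frac{3\pi^2}{\ell^2}+o(1)\Big),
\]
where $\lambda$ and $I$ refer to the cross-section $\Omega$.
\end{lem}

\begin{proof}
For $f\in C_0^\infty(0,\ell/2)$ and $u=u_1(x)f(t)$,
\begin{align*}
\int(|\nabla u|^p-\lambda|u|^p)&\le\frac p2\iint(\kappa^2r^2f^2+f'^2)^{\frac p2-1}f'^2\,d\mu\,dt\\
&=\frac{2I}p\Big(\int\big|(|f|^{p/2})'\big|^2dt+o(1)\Big).
\end{align*}
Optimizing over $f$ and using both halves of $\Omega^\ell$, we get
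\[
\lambda_2(\Omega^\ell,p)\le\lambda+\frac{2I}p\Big(\frac{4\pi^2}{\ell^2}+o(1)\Big).
\]

Now let $u\in C_0^\infty(\Omega^\ell)$ be a normalized almost minimizer for $\lambda_1(\Omega^\ell,p)$. Put $g=|u/u_1|^{p/2}$ and $G(x)^2=\int g^2dt$, so that $\int G^2d\mu=1$. By Theorem \ref{remainder} on the product,
\[
\int|\nabla u|^p-\lambda\ge\frac{2I}p\int a\Big(\frac{\pi^2}{\ell^2}G^2+|\nabla G|^2\Big)d\mu .
\]
The upper bound above shows that $\norm G_a\le C$. Lemma \ref{ui}, together with Lemma \ref{indep} for $\min\{G,T\}^2$, gives $\int aG^2d\mu\to1$. Thus $\lambda_1(\Omega^\ell,p)\ge\lambda+\frac{2I}p(\pi^2/\ell^2-o(1))$. Since $I/\lambda\to0$, both claims follow.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $u_2$ be a second eigenfunction. Choose $c_\pm>0$ so that $u=c_+u_2^+-c_-u_2^-$ satisfies $\int g\,d\mu=0$. Then $\Var_\mu(g)=\int|u|^p$ and $\int|\nabla u|^p=\lambda_2\int|u|^p$. So \eqref{stab} gives
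\begin{equation}\label{gap}
\Gamma(\Omega,p)\ge\frac{2I}p\,\gamma(\Omega).
\end{equation}
The two inequalities follow from the bound on $\gamma(\Omega)$ and from $A\ge A_p$.

For optimality, apply Lemma \ref{cyl} with $\ell=1$ and cross-sections $(0,j^{-2})\times(0,j^{-1})^{n-2}$. The diameters of the resulting boxes tend to $1$. It remains to show that $A\to A_p$ for the cross-sections. For $n=2$ this is contained in Lemma \ref{weight}.

For $n\ge3$, rescale the cross-section to $(0,1)\times(0,j)^{n-2}$. Its first eigenvalue tends to that of $(0,1)$. Write $u_1=v(x_1)f$, where $v$ is the normalized first eigenfunction of $(0,1)$. Theorem \ref{remainder} gives $\int|v\nabla f|^pdx\to0$, that is, $\nabla w+\nabla\log v\to0$ in $L^p(\mu)$. Also, $F(x_1)=\norm{f(x_1,\cdot)}_{L^p}$ satisfies $\int F^pv^p=1$ and $\int|F'|^pv^p\to0$. By the $L^p$-Poincar\'e inequality for the log-concave weight $v^p$ \cite{FNT}, the marginal density $F^pv^p$ of $\mu$ tends to $v^p$ in $L^1$. Hence the law of $r$ converges to its law for the interval. Since $\int r^pd\mu=1$, we get $A\to A_p$.
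\end{proof}

\subsection{The extremal problem in high dimension}
Let $|B^n|$ be the volume of the unit ball, and put $\bar w=\int w\,d\mu$. Define $R>0$ by $|B^n|R^n=e^{p\bar w}$. By Theorem \ref{logconcave}(i), $w-\bar w$ is of order at most $\sqrt n$ in $L^2(\mu)$.

\begin{lem}\label{high}
Consider a sequence satisfying \eqref{seq} with $n\to\infty$ and $\kappa\le Cn$, and let $L$ be as in \eqref{L}. Then
\[
L^2+4R^2\le1+o(1),\qquad I\ge(1-o(1))\Big(\frac n{pR}\Big)^{p-2}.
\]
\end{lem}

\begin{proof}
\textbf{(i) The diameter.}
Given $\eta>0$, choose $k$ and $y_0,y_1\in\operatorname{supp}\bar\mu$ with $|\Pi_k(y_0-y_1)|\ge L-\eta$. The convex sets $E_i=\{x\in\Omega:|\Pi_k(x-y_i)|<\eta\}$ satisfy $\mu(E_i)\ge c$. By Chebyshev's inequality for $w$, we get $|E_i|\ge c\,e^{p\bar w-C\sqrt n}$. The set $E_0-E_1$ lies in the product of the unit ball of $\R^k$ and a ball of radius $(1-(L-3\eta)_+^2)^{1/2}$ in $\R^{n-k}$. The Brunn--Minkowski inequality gives
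\[
2R\le(1+o(1))\big(1-(L-3\eta)_+^2\big)^{1/2},
\]
and the first claim follows.

\smallskip\noindent\textbf{(ii) A second-order estimate.}
Since $1=p\int x_i\partial_iw\,d\mu$, we have $\sum\sigma_i^{-2}\le p^2\int|\nabla w|^2d\mu\le p^2\kappa^2$. Let $\Pi$ project onto the coordinates with $\sigma_i>\kappa^{-3/4}$. Then $\Pi^\perp$ has rank at most $p^2\kappa^{1/2}=o(n)$.

A centered log-concave random variable $\mathsf Z$ satisfies $\sup\mathsf Z\ge\frac12\mathbb E|\mathsf Z|\ge c(\mathbb E\mathsf Z^2)^{1/2}$. Hence $\Omega$ contains a fixed multiple of the covariance ellipsoid of $\mu$. In particular, it contains the closed centered ball of radius $\varrho=c\kappa^{-3/4}$ in the range of $\Pi$. Put
\[
\Phi(\xi)=\varrho\sqrt{\kappa^2+|\Pi\xi|^2},\qquad P=x\cdot\nabla w-\Phi(\nabla w).
\]
For $y$ in that ball, $(x-y)\cdot\nabla w(x)\ge w(x)-w(y)$. So $P-w$ is bounded below, and $P\to\infty$ at $\partial\Omega$.

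By \eqref{hess} and Lemma \ref{weight}, $X$ is locally Lipschitz and $\nabla w\in W^{1,1}_{\rm loc}$. Moreover, $\partial_iX=\mathcal M\nabla\partial_iw$, where $\mathcal M=|\nabla w|^{p-2}(\mathrm{Id}+(p-2)\n\otimes\n)$. Differentiating \eqref{eqw} gives $\dv_\mu\partial_iX=0$. Since
\[
\mathcal M\nabla P=(p-1)X+\sum_i\big(x_i-\partial_i\Phi(\nabla w)\big)\partial_iX,
\]
we obtain
\[
\dv_\mu(\mathcal M\nabla P)=p\lambda-\mathcal Q,\qquad\mathcal Q=\operatorname{tr}\big(D^2\Phi(\nabla w)\,D^2w\,\mathcal M\,D^2w\big)\ge0 .
\]
Testing with $(1-P_+/T)_+$ and letting $T\to\infty$ gives $\int\mathcal Q\,d\mu\le p\lambda$.

Let $J\subset(0,\infty)$ be compact. Where $r\in J$ we have $\mathcal Q\ge c\varrho\kappa^{p-3}|\Pi D^2w|^2\ge c\varrho\kappa^{p-1}|\Pi\nabla r|^2$. Therefore
\begin{equation}\label{second}
\int_{\{r\in J\}}|\Pi\nabla r|^2d\mu\le C\kappa^{7/4}.
\end{equation}

\smallskip\noindent\textbf{(iii) Transport.}
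We localize the transport proof of the isoperimetric inequality in the variable $r$. Let $\mathcal T$ be the Brenier map from $\mu$ to the uniform measure on $B^n$. The Monge--Amp\`ere equation \cite{McC} and the arithmetic-geometric mean inequality give, as measures,
\[
\dv\mathcal T\ge\frac nR\,e^{-p(w-\bar w)/n}.
\]
Let $0\le\beta\in C_c^\infty(0,\infty)$. Integrating against $\beta(r)\,d\mu$ and using $|\mathcal T|\le1$, we find
\[
\frac nR\Big(\int\beta(r)d\mu-o(1)\Big)\le p\kappa\int r\beta(r)\,d\mu+\int|\beta'(r)||\mathcal T\cdot\nabla r|\,d\mu .
\]
The last term is $o(\kappa)$. Indeed, \eqref{second} controls the part in the range of $\Pi$. For the other part, $|\nabla r|\le C\kappa$ on the support of $\beta(r)$, and $\int|\Pi^\perp\mathcal T|^2d\mu\le\operatorname{rank}(\Pi^\perp)/n\to0$.

Along a subsequence, the law of $r$ converges to a probability measure $\varpi$ on $(0,\infty)$, and $n/(pR\kappa)\to r_0\in(0,\infty]$. We have shown that $r_0\int\beta\,d\varpi\le\int t\beta(t)\,d\varpi(t)$ for all such $\beta$. Thus $r_0$ is finite and $\varpi$ is supported in $[r_0,\infty)$. Hence $A\ge r_0^{p-2}-o(1)$, which is the second claim.
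\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
For $0\le\ell\le1$ let
\[
F(\ell)=\frac{6\pi^2}{p\ell^2}\Big(\frac2{p\sqrt{1-\ell^2}}\Big)^{p-2}\in(0,\infty].
\]
Its minimum is attained at $\ell^2=2/p$ and equals the constant in the theorem.

For the upper bound, take the cylinder of height $\ell=\sqrt{2/p}$ over the ball of radius $\varrho=\frac12\sqrt{1-\ell^2}$ in $\R^{n-1}$. It has diameter $1$. The test functions $|x|^{-(n-2)/p}f(|x|)$, with $f\in C_0^\infty(0,\varrho)$ supported near $\varrho$, show that the ball has $\kappa\le(1+o(1))n/(p\varrho)$. Since $I\le\kappa^{p-2}$, Lemma \ref{cyl} bounds the gap of the cylinder by $(F(\ell)+o(1))n^{p-2}$.

For the lower bound, take any sequence of convex domains with $D=1$, $n\to\infty$ and $\Gamma(\Omega,p)\le Cn^{p-2}$. By \eqref{nk}, $\kappa\to\infty$. By Theorem \ref{thm2}, $\kappa\le Cn$. Pass to a subsequence for which $L$ is defined. Then \eqref{gap}, Proposition \ref{key} and Lemma \ref{high} give
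\[
\liminf_j\frac{\Gamma(\Omega,p)}{n^{p-2}}\ge F(L)\ge F\big(\sqrt{2/p}\,\big).\qedhere
\]
\end{proof}

\end{document}
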